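\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathrm{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Mix}{\mathrm{Mix}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Simultaneous averaging to zero by the unitaries of a subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a unital inclusion of C*-algebras $A\subseteq B$, we determine the subspaces of $B$ that are averaged to zero by a single net of unitary mixing operators with unitaries in $A$. The description, in terms of states and pseudo-expectations, needs no hypothesis on the inclusion. For $B=A$ it reduces to a theorem of Chand, Robert and Sutradhar. We also determine the algebras $A$ for which, in every inclusion, it is enough to average one element at a time. As applications, we characterize the relative Dixmier property and show that symmetrically amenable unital C*-algebras are strongly amenable.
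\end{abstract}

\maketitle

\section{Introduction}

Let $A\subseteq B$ be C*-algebras with a common unit. By a unitary mixing operator we mean a map on $B$ of the form
\[
Tb=\sum_{j=1}^n t_j\,u_j^*bu_j,
\]
where $(t_j)$ is a probability vector and the unitaries $u_j$ belong to $A$. These maps form a semigroup $\Mix(A)$. A linear subspace $V\subseteq B$ can be averaged to zero \emph{elementwise} if $\inf_{T\in\Mix(A)}\|Tv\|=0$ for each $v\in V$. It can be averaged to zero \emph{simultaneously} if some net $(T_\lambda)$ in $\Mix(A)$ satisfies $\|T_\lambda v\|\to0$ for all $v\in V$.

Chand, Robert and Sutradhar \cite[Theorem 1]{CRS} proved that for $B=A$ these two properties agree. They hold exactly when $V\subseteq\overline{[A,A]}$ and every simple quotient of $A$ has a state annihilating the image of $V$. Their proof averages into the center of $A^{**}$, a step that is unavailable for a general inclusion. Our aim is to remove the assumption $B=A$.

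Write $\T(A)$ for the set of tracial states of $A$, $\Max(A)$ for its set of maximal ideals, and $I(C)$ for the injective envelope of a unital C*-algebra $C$. For $\tau\in\T(A)$, let $\pi_\tau$ be the GNS representation and $N_\tau=\pi_\tau(A)''$, whose canonical trace we also call $\tau$. For $M\in\Max(A)$, let $\pi_M\colon A\to A/M$ be the quotient map. Put
\[
I_\tau=I(N_\tau),\qquad I_M=I(A/M).
\]
Let $\E_\tau$ be the set of unital completely positive (ucp) maps $B\to I_\tau$ that extend $\pi_\tau$, and $\E_M$ the set of ucp maps $B\to I_M$ that extend $\pi_M$. These sets are non-empty, by injectivity. If $A$ is simple, $\E_{\{0\}}$ is the set of pseudo-expectations of the inclusion, in the sense of Pitts (see \cite{PZ}). Our main result is the following:

\begin{theorem}\label{main}
Let $A\subseteq B$ be a unital inclusion of C*-algebras, and $V$ a linear subspace of $B$. The following are equivalent:
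\begin{enumerate}[(i)]
\item Both of these conditions hold:
\begin{enumerate}[(a)]
\item for each $\tau\in\T(A)$, the trace of $N_\tau$ extends to a state on $I_\tau$ that vanishes on $\phi(V)$ for all $\phi\in\E_\tau$;
\item for each $M\in\Max(A)$, some state on $I_M$ vanishes on $\phi(V)$ for all $\phi\in\E_M$.
\end{enumerate}
\item For each finite $F\subseteq V$ and $\epsilon>0$ there are $a_1,\ldots,a_r\in A$ with
\[
\Big\|\sum_k a_k^*a_k-1\Big\|<\epsilon,\qquad
\Big\|\sum_k a_ka_k^*-1\Big\|<\epsilon,\qquad
\max_{v\in F}\Big\|\sum_k a_k^*va_k\Big\|<\epsilon.
\]
\item $V$ can be averaged to zero simultaneously.
\end{enumerate}
The unitaries in (iii) can be chosen to be products of exponentials.
\end{theorem}

If $B=A$, each of the sets $\E_\tau$ and $\E_M$ has one element. Then (a) says that all traces vanish on $V$, that is, $V\subseteq\overline{[A,A]}$, and (i) becomes the condition of \cite{CRS}. In general, (a) implies (b) for every $M$ such that $A/M$ has a tracial state (Lemma \ref{transfer}). The equivalence of (ii) and (iii) is akin to a theorem of Zhou \cite[Theorem 4.1]{Zhou}: for a properly infinite von Neumann subalgebra, the weak Dixmier property is equivalent to its analogue for inner ucp maps. Here the averaging is in norm, and no infiniteness is assumed.

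Say that $A\subseteq B$ has the \emph{simultaneous averaging property} if every subspace of $B$ that can be averaged to zero elementwise can be averaged to zero simultaneously. Recall that $A$ has the QTS property if each of its non-zero quotients has a tracial state.

\begin{theorem}\label{sap}
Let $A$ be a unital C*-algebra.
\begin{enumerate}[(1)]
\item Let $A\subseteq B$. Suppose that $\E_M$ is a singleton whenever $A/M$ has no tracial state, and that $\E_\tau$ is a singleton whenever $N_\tau$ is not injective. Then $A\subseteq B$ has the simultaneous averaging property.
\item If $A$ is simple and $\T(A)=\varnothing$, then $A\subseteq B$ has the simultaneous averaging property if and only if it has a unique pseudo-expectation.
\item Every unital inclusion $A\subseteq B$ has the simultaneous averaging property if and only if $A$ has the QTS property and $N_\tau$ is injective for all $\tau\in\T(A)$. In that case $\overline{[A,B]}$ can be averaged to zero simultaneously.
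\end{enumerate}
\end{theorem}

Theorem \ref{main} and part (1) together contain \cite[Theorem 1]{CRS}. Part (2) shows that the property can fail, for instance for $\mathcal O_2\subseteq\mathcal O_2\oplus\mathcal O_2$. The condition on $A$ in (3) also arises in the study of skew-amenability of unitary groups \cite{AST,Oz23}.

An inclusion has the \emph{relative Dixmier property} if, for each $b\in B$, the norm closure of $\{Tb:T\in\Mix(A)\}$ contains a scalar. For $B=A$ this is understood through \cite{HZ} and \cite{ART}. Popa \cite{Popa} gave sufficient conditions, notably for inclusions of finite index; see also \cite[Section 3]{Ror}. Theorem \ref{main} gives a necessary and sufficient condition.

\begin{corollary}\label{rdp}
A unital inclusion $A\subseteq B$ has the relative Dixmier property if and only if $A$ has exactly one maximal ideal $M$ and one of the following holds:
\begin{enumerate}[(a)]
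\item $\T(A)=\varnothing$ and $\E_M$ has a single element $\phi$;
\item $\T(A)=\{\tau\}$, $\tau(M)=0$, and $\E_\tau$ has a single element $\phi$.
\end{enumerate}
In that case $b\mapsto\rho(\phi(b))1$ is a point-norm limit of mixing operators, for every state $\rho$ on $I_M$ in case (a), and for every state $\rho$ on $I_\tau$ extending the trace of $N_\tau$ in case (b).
\end{corollary}

Mixing operators also act on Banach $A$-bimodules, which we take to be unital and contractive. Recall that $A$ is \emph{strongly amenable} \cite{Joh} if it has an approximate diagonal made of convex combinations of tensors $u^*\otimes u$ with $u$ unitary. Ozawa \cite[Theorem 2]{Oz13} showed that $A$ is symmetrically amenable if and only if it is nuclear and has the QTS property. He left open whether this implies strong amenability, and we know of no later answer. The lemma behind Theorem \ref{main} shows that it does.

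\begin{theorem}\label{strong}
For a unital C*-algebra $A$, the following are equivalent:
\begin{enumerate}[(i)]
\item $A$ is nuclear and has the QTS property.
\item $A$ is strongly amenable.
\item In every Banach $A$-bimodule, each subspace that can be averaged to zero elementwise can be averaged to zero simultaneously.
\end{enumerate}
\end{theorem}

\section{Preliminaries on mixing operators and pseudo-expectations}

Give the projective tensor product $A\widehat\otimes A$ the multiplication $(a\otimes b)(c\otimes d)=ac\otimes db$. This unital Banach algebra acts contractively on every Banach $A$-bimodule by $(a\otimes b)x=axb$, and the action commutes with bounded bimodule maps. The flip $(a\otimes b)^\sharp=b\otimes a$ is an isometric anti-automorphism. From now on we view $\Mix(A)$ as the convex hull of the tensors $u^*\otimes u$. It is closed under products and under the flip, and its elements have norm $1$.

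The next lemma is our source of unitaries. Its second order expansion is the reason why quantum dynamical semigroups on $M_n$ with selfadjoint Kraus operators are mixed unitary, a result of K\"ummerer and Maassen \cite{KM} (see also \cite[Theorem 4.3]{BD}).

\begin{lemma}\label{key}
Let $\Psi=\sum_k c_k^*\otimes c_k$ be a finite sum with $\Psi^\sharp=\Psi$. Suppose that $\sum_k c_k^*c_k\leq1$ and $\|1-\sum_k c_k^*c_k\|<\epsilon$. Then there is $R\in\Mix(A)$, whose unitaries are products of exponentials, such that
\[
\|R-R\Psi\|<\epsilon\quad\text{and}\quad\|R-\Psi R\|<\epsilon.
\]
\end{lemma}

\begin{proof}
We have
\[
\Psi=\tfrac12(\Psi+\Psi^\sharp)=\sum_k(\re c_k\otimes\re c_k+\im c_k\otimes\im c_k).
\]
Put $d=(1-\sum_k c_k^*c_k)^{1/2}$ and $\Psi'=\Psi+d\otimes d$. Then $\|\Psi'-\Psi\|<\epsilon$, and $\Psi'=\sum_{k=1}^r h_k\otimes h_k$ with $h_k$ selfadjoint and $\sum_k h_k^2=1$. For real $s$, let
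\[
P_s=\frac1{2r}\sum_{k=1}^r\big(e^{-ish_k}\otimes e^{ish_k}+e^{ish_k}\otimes e^{-ish_k}\big)\in\Mix(A).
\]
The terms of first order in $s$ cancel, and
\begin{align*}
P_s&=1+\frac{s^2}{r}\sum_k\Big(h_k\otimes h_k-\tfrac12h_k^2\otimes1-\tfrac12\,1\otimes h_k^2\Big)+O(s^3)\\
&=1+\frac{s^2}{r}(\Psi'-1)+O(s^3).
\end{align*}
So we can fix $s\neq0$ with $\|(\Psi-1)-rs^{-2}(P_s-1)\|<\epsilon$. The operator $R=\frac1m\sum_{j=0}^{m-1}P_s^j$ lies in $\Mix(A)$, and
\[
R(P_s-1)=(P_s-1)R=(P_s^m-1)/m
\]
has norm at most $2/m$. Any sufficiently large $m$ will do.
\end{proof}

The injective envelope $I(C)$ is an injective C*-algebra containing $C$ unitally. It is rigid: the identity is the only ucp map $I(C)\to I(C)$ that fixes $C$ pointwise \cite{Ham}. We use freely that a ucp map extending a $*$-homomorphism is a bimodule map for it.

\begin{lemma}\label{transfer}
Let $\pi\colon A\to C$ be a unital $*$-homomorphism. Let $C\subseteq I$ and $C\subseteq J$ be unital inclusions, with $I$ injective, and let $\rho$ be a state on $I$. There is a state $\rho'$ on $J$, equal to $\rho$ on $C$, with the following property: for every ucp extension $\phi'\colon B\to J$ of $\pi$, we have $\rho'\circ\phi'=\rho\circ\phi$ for some ucp extension $\phi\colon B\to I$ of $\pi$.
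\end{lemma}

\begin{proof}
Extend $\mathrm{id}_C$ to a ucp map $\theta\colon J\to I$. Take $\rho'=\rho\circ\theta$ and $\phi=\theta\circ\phi'$.
\end{proof}

Thus in Theorem \ref{main}(i), and in Theorem \ref{onesided}(i) below, the envelopes may be replaced by $B(H)$, for any faithful unital representation of $N_\tau$ or $A/M$ on $H$. Also, if $\tau\in\T(A)$ vanishes on $M$, then $A/M\subseteq N_\tau\subseteq I_\tau$, so (a) for $\tau$ implies (b) for $M$.

The following construction is standard.

\begin{lemma}\label{compress}
Let $C\subseteq D$ be a unital inclusion, and $\varphi$ a positive functional on $C$ with GNS triple $(\pi,H,\xi)$. If $f$ is a positive functional on $D$ with $f|_C\leq\varphi$, then there is a completely positive $C$-bimodule map $\psi\colon D\to B(H)$ with
\[
\langle\psi(x)\pi(a)\xi,\pi(a')\xi\rangle=f(a'^*xa)\qquad(x\in D,\ a,a'\in C).
\]
\end{lemma}

\begin{proof}
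Let $(\pi_f,H_f,\xi_f)$ be the GNS triple of $f$. The rule $S\pi(a)\xi=\pi_f(a)\xi_f$ defines a contraction intertwining the actions of $C$. Put $\psi(x)=S^*\pi_f(x)S$.
\end{proof}

The last lemma is needed only for the necessity statements in Theorems \ref{sap} and \ref{strong}.

\begin{lemma}\label{squarezero}
Let $\pi$ be a unital representation of $A$ such that $N=\pi(A)''$ is noncommutative. There are a linear subspace $W\subseteq A$ and a non-zero projection $p\in N$ such that:
\begin{enumerate}[(a)]
\item for each $w\in W$, the algebra $C^*(1,w)$ is nuclear and has the QTS property;
\item the von Neumann algebra generated by $\pi(W)$ contains $pNp$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\pi(A)$ has an irreducible representation of dimension at least $2$. Apply functional calculus to a selfadjoint element of $A$ with non-scalar image in it. This gives $e,f\in A_+$ with $ef=0$ and with non-zero images. By irreducibility, $\pi(eAf)\neq0$. Let $W=eAf$.

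Every $w\in W$ has square zero. So the irreducible representations of $C^*(1,w)$ have dimension at most $2$, which gives (a).

Let $p_0$ and $q_0$ be the supports of $\pi(e)$ and $\pi(f)$, and $z$ the central support of $q_0$. The weak closure of $\pi(W)$ is $p_0Nq_0\neq0$. Hence $p=p_0z$ is non-zero, and the span of $\pi(W)\pi(W)^*$ is weakly dense in $pNp$.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{sap}, \ref{strong} and Corollary \ref{rdp}}

Theorem \ref{main} will follow from a one-sided version. This version also computes how close to zero a selfadjoint tuple can be brought: apply it to the elements $\pm b_j-r1$.

\begin{theorem}\label{onesided}
For selfadjoint $b_1,\ldots,b_n\in B$, the following are equivalent:
\begin{enumerate}[(i)]
\item Both of these conditions hold:
\begin{enumerate}[(a)]
\item for each $\tau\in\T(A)$, the trace of $N_\tau$ extends to a state $\rho$ on $I_\tau$ with $\rho(\phi(b_j))\leq0$ for all $j$ and all $\phi\in\E_\tau$;
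\item for each $M\in\Max(A)$, there is a state $\rho$ on $I_M$ with $\rho(\phi(b_j))\leq0$ for all $j$ and all $\phi\in\E_M$.
\end{enumerate}
\item For each $\epsilon>0$ there are $a_1,\ldots,a_r\in A$ such that $\sum_k a_k^*a_k$ and $\sum_k a_ka_k^*$ are within $\epsilon$ of $1$, and $\sum_k a_k^*b_ja_k\leq\epsilon$ for all $j$.
\item For each $\epsilon>0$ there is $T\in\Mix(A)$ with $Tb_j\leq\epsilon$ for all $j$.
\end{enumerate}
The unitaries in (iii) can be chosen to be products of exponentials.
\end{theorem}

\begin{proof}[Proof of (iii) $\Rightarrow$ (i)]
Choose $T_m\in\Mix(A)$ with $T_mb_j\leq1/m$ for all $j$. Let $\rho_0$ be a state on $I_M$, or a state on $I_\tau$ extending the trace of $N_\tau$. The operators $T_m$ act on these algebras through $\pi_M$ and $\pi_\tau$. Let $\rho$ be a weak* cluster point of the states $\rho_0\circ T_m$. In the tracial case $\rho$ still extends the trace of $N_\tau$. Every $\phi$ in $\E_M$ or $\E_\tau$ is a bimodule map, so
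\[
\rho_0(T_m\phi(b_j))=\rho_0(\phi(T_mb_j))\leq1/m.
\]
Hence $\rho(\phi(b_j))\leq0$.
\end{proof}

\begin{proof}[Proof of (ii) $\Rightarrow$ (iii)]
Take $a_1,\ldots,a_r$ as in (ii), with $\epsilon<1/2$. After dividing them by $(1+\epsilon)^{1/2}$, both $\sum_k a_k^*a_k$ and $\sum_k a_ka_k^*$ lie between $1-2\epsilon$ and $1$. Put $\Phi=\sum_k a_k^*\otimes a_k$. As in the proof of \cite[Theorem 2]{Oz13}, we symmetrize:
\[
\Psi=\Phi^\sharp\Phi=\sum_{k,l}c_{kl}^*\otimes c_{kl},\qquad c_{kl}=a_ka_l^*.
\]
Then $\Psi^\sharp=\Psi$ and $(1-2\epsilon)^2\leq\sum_{k,l}c_{kl}^*c_{kl}\leq1$. Lemma \ref{key} gives $R\in\Mix(A)$, built from products of exponentials, with $\|R-R\Psi\|<4\epsilon$. Since $\Phi b_j\leq\epsilon$, we have $\Psi b_j\leq\epsilon$. Therefore
\[
Rb_j\leq R\Psi b_j+4\epsilon\|b_j\|\leq\epsilon+4\epsilon\|b_j\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (i) $\Rightarrow$ (ii)]
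Assume that (i) holds and (ii) fails. We first extract a quadratic inequality. We then contradict (b) on the properly infinite part of $A^{**}$, or (a) on its finite part. This splitting of the bidual is used in \cite{Oz13,CRS}. Separation by bimodule maps is an idea from Magajna's work on C*-convexity \cite{Mag}.

\emph{The inequality}. In the real Banach space $B_{sa}^n\oplus A_{sa}\oplus A_{sa}$, consider the convex cone of all elements
\[
\Big(\Big(\sum_k a_k^*b_ja_k+x_j\Big)_{j=1}^n,\ \sum_k a_k^*a_k,\ \sum_k a_ka_k^*\Big),
\]
where $(a_k)$ is a finite family in $A$ and $x_j\in B_+$. Since (ii) fails, $(0,1,1)$ is not in its closure. The Hahn--Banach theorem gives positive functionals $f_1,\ldots,f_n$ on $B$ and hermitian functionals $g,k$ on $A$ such that $g(1)+k(1)<0$ and
\begin{equation}\label{Q}
Q(a):=\sum_j f_j(a^*b_ja)+g(a^*a)+k(aa^*)\geq0
\end{equation}
for all $a\in A$. Extend the functionals normally to $A^{**}\subseteq B^{**}$. By Kaplansky's density theorem for the strong* topology, \eqref{Q} holds for all $a\in A^{**}$.

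The algebra $A^{**}$ is the direct sum of a finite and a properly infinite summand. The unit $e$ of at least one of them satisfies $g(e)+k(e)<0$.

\emph{The case where $eA^{**}$ is properly infinite}. Choose $s_1,s_2,\ldots\in eA^{**}$ with $s_m^*s_m=e$ and with mutually orthogonal ranges. Then $s_ms_m^*\to0$ ultrastrongly. Hence $Q(s_m^*)\to k(e)$, so $k(e)\geq0$ and $g(e)<0$. Along a free ultrafilter, define
\[
f_j'(b)=\lim_m f_j(s_m^*bs_m)\quad(b\in B),\qquad g'(a)=\lim_m g(s_m^*as_m)\quad(a\in A).
\]
For $a\in A$ we have $k(as_ms_m^*a^*)\to0$. Passing to the limit in $Q(as_m)\geq0$ gives
\[
\sum_j f_j'(a^*b_ja)+g'(a^*a)\geq0\quad(a\in A),\qquad g'(1)=g(e)<0.
\]

Let $(\pi,H,\xi)$ be the GNS triple of $\sum_j f_j'|_A+g'_++g'_-$. Apply Lemma \ref{compress} to the $f_j'$ and to $g'_\pm$. We obtain completely positive $A$-bimodule maps $\psi_j\colon B\to B(H)$ and a selfadjoint $y\in\pi(A)'$ with
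\[
\sum_j\psi_j(b_j)+y\geq0,\qquad\langle y\xi,\xi\rangle<0.
\]
There are $\delta>0$ and a non-zero spectral projection $p$ of $y$ with $yp\leq-\delta p$. Then $\sum_j p\psi_j(b_j)p\geq\delta p$.

Choose $M\in\Max(A)$ containing the kernel of $a\mapsto\pi(a)p$, and an irreducible representation $\sigma\colon A\to B(K)$ with kernel $M$. By Arveson's theorem, $\pi(a)p\mapsto\sigma(a)$ extends to a ucp map $\theta\colon B(pH)\to B(K)$. The maps $b\mapsto\theta(p\psi_j(b)p)$ are completely positive bimodule maps. Their values at $1$ commute with $\sigma(A)$, so they are scalars $t_j\geq0$. Thus these maps have the form $t_j\phi_j$, where $\phi_j\colon B\to B(K)$ is a ucp extension of $\sigma$, and
\[
\sum_j t_j\phi_j(b_j)\geq\delta.
\]
By (b) and Lemma \ref{transfer}, some state on $B(K)$ is non-positive on every $\phi_j(b_j)$. This is a contradiction.

\emph{The case where $eA^{**}$ is finite}. Let $E$ be the center-valued trace of $eA^{**}$. Repeated use of Dixmier's approximation theorem \cite[Section 8.3]{KR} gives a net $(T_\lambda)$ in $\Mix(eA^{**})$ that converges to $E$ in the point-norm topology. These operators also act on $eB^{**}e$. Passing to a subnet, we may assume that $f_j\circ T_\lambda$ converges weak* to a positive functional $f_j'$ on $eB^{**}e$. It equals $f_j\circ E$ on $eA^{**}$.

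Put $k'=g\circ E+k$, a normal hermitian functional on $eA^{**}$. Average the inequalities $Q(au)\geq0$ over the unitaries $u$ of $T_\lambda$, and pass to the limit. Since $E(a^*a)=E(aa^*)$, we get
\begin{equation}\label{Qfinite}
\sum_j f_j'(a^*b_ja)+k'(aa^*)\geq0\quad(a\in eA^{**}),\qquad k'(e)<0.
\end{equation}

Next we localize in the center. Let $\tau_0=(\sum_j f_j+|k'|)\circ E$, a normal finite trace on $eA^{**}$. There are central elements $0\leq c_j\leq1$ and $-1\leq c\leq1$, supported under the support of $\tau_0$, such that $f_j'=\tau_0(c_j\,\cdot)$ on $eA^{**}$ and $k'=\tau_0(c\,\cdot)$ on its center. As $k'(e)<0$, there are $\delta>0$ and a non-zero central projection $q$ with $cq\leq-\delta q$. Note that $q$ lies under the support of $\tau_0$. Fix $\eta>0$ with $\eta\sum_j\|b_j\|<\delta$. Cutting $q$ down by spectral projections of the $c_j$, we may assume that
\[
(t_j-\eta)q\leq c_jq\leq t_jq
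\]
for some scalars $t_j>0$.

Dividing all our functionals by $\tau_0(q)$, we may also assume that $\tau_0(q)=1$. Then $\tau=\tau_0(q\,\cdot)$ is a tracial state on $A$, we have $N_\tau=qA^{**}$, and $k'(q)\leq-\delta$.

Let $H=L^2(N_\tau,\tau)$, with cyclic vector $\xi$. Apply Lemma \ref{compress} to $f_j'$ and the inclusion $N_\tau\subseteq qB^{**}q$, and compose with $b\mapsto qbq$. This gives completely positive $A$-bimodule maps $\psi_j\colon B\to B(H)$ with $\psi_j(1)=c_jq$ and
\[
\langle\psi_j(b)a\xi,a\xi\rangle=f_j'(a^*ba)\qquad(b\in B,\ a\in N_\tau).
\]
Let $\phi_0\colon B\to B(H)$ be any ucp extension of $\pi_\tau$, and put $d_j=(t_jq-c_jq)^{1/2}$. Then $\phi_j=t_j^{-1}(\psi_j+d_j\phi_0(\cdot)d_j)$ is a ucp extension of $\pi_\tau$, and $\psi_j(b_j)\leq t_j\phi_j(b_j)+\eta\|b_j\|$. Set
\[
y=\sum_j t_j\phi_j(b_j)+\eta\sum_j\|b_j\|\in B(H).
\]
By \eqref{Qfinite}, $\langle ya\xi,a\xi\rangle+k'(aa^*)\geq0$ for all $a\in N_\tau$.

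Write $k'=\tau(h\,\cdot)$ on $N_\tau$, with $h\in L^1(N_\tau)$ selfadjoint, and let $p_m=1_{[-m,m]}(h)$. Replacing $a$ by $p_ma$ in the last inequality shows that
\[
p_myp_m+hp_m\geq0\quad\text{in }B(H).
\]
By (a) and Lemma \ref{transfer}, there is a state $\rho$ on $B(H)$ that equals $\tau$ on $N_\tau$ and satisfies $\rho(\phi_j(b_j))\leq0$ for all $j$. In particular $\rho(y)<\delta$. Since $\rho(1-p_m)\to0$, the Cauchy--Schwarz inequality gives $\rho(p_myp_m)\to\rho(y)$. Also $\rho(hp_m)=\tau(hp_m)\to k'(q)$. Hence $0\leq\rho(y)+k'(q)<0$, which is absurd.
\end{proof}

We now deduce the results of the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
For a finite set $F\subseteq V$, apply Theorem \ref{onesided} to the elements $\pm\re v$ and $\pm\im v$, $v\in F$. This shows that (i) implies (ii). It also shows that (ii) gives, for each $\epsilon>0$, a mixing operator built from products of exponentials that maps $F$ into the ball of radius $\epsilon$. These operators, indexed by $(F,\epsilon)$, form a net as in (iii).

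Conversely, let $(T_\lambda)$ average $V$ to zero. With $\rho_0$ as in the proof of Theorem \ref{onesided}, every cluster point of the states $\rho_0\circ T_\lambda$ vanishes on all the sets $\phi(V)$. This gives (i).
\end{proof}

\begin{remark}\label{special}
Condition (a) simplifies in two cases.

Suppose that every $N_\tau$ is injective, as when $A$ is nuclear. Then (a) may be replaced by $V\subseteq\overline{[A,B]}$. This inclusion is necessary for averaging to zero, because $v-u^*vu=[u,u^*v]$. It implies (a), because $I_\tau=N_\tau$ and $\tau\circ\phi$ vanishes on $[A,B]$ for all $\phi\in\E_\tau$.

Suppose instead that $\T(A)=\varnothing$. Then (a) is vacuous, and the requirement on $\sum_k a_ka_k^*$ may be dropped from (ii). Indeed, the other two requirements already make every cluster point of the functionals $\rho_0(\sum_k a_k^*\cdot a_k)$ a state as in (b).
\end{remark}

\begin{proof}[Proof of Corollary \ref{rdp}]
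Suppose that (a) or (b) holds, and let $\rho$ be as in the statement. Then $V=\ker(\rho\circ\phi)$ satisfies Theorem \ref{main}(i); in case (b) we use the observation after Lemma \ref{transfer}. A net that averages $V$ to zero converges pointwise to $\rho(\phi(\cdot))1$.

Conversely, assume the relative Dixmier property. The only scalar to which an element of a proper closed ideal of $A$ can be averaged is $0$. If $M$ and $M'$ were distinct maximal ideals, we could write $1=m+m'$ with $m\in M$ and $m'\in M'$. Averaging $m$ to $0$ would average $m'$ to $1$, which is impossible. So $A$ has a unique maximal ideal $M$. If $a\in A$ is averaged to a scalar, then every tracial state takes that value at $a$. So $A$ has at most one tracial state, and it vanishes on $M$.

Let $C=A/M$ if $\T(A)=\varnothing$, and $C=N_\tau$ if $\T(A)=\{\tau\}$. Take $\phi_1,\phi_2$ in $\E_M$ or $\E_\tau$ accordingly. The set $Y=(\phi_1-\phi_2)(B)$ is an $A$-subbimodule of $I(C)$. Averaging the elements of finite sets one after another, we find a net $(T_\lambda)$ with $\operatorname{dist}(T_\lambda b,\C1)\to0$ for all $b\in B$. It averages $Y$ to zero. As before, we obtain a state $\rho$ on $I(C)$ that vanishes on $Y$ and, in the tracial case, extends the trace of $N_\tau$.

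Let $(\pi,H,\xi)$ be the GNS triple of $\rho|_C$. In both cases $\pi$ is faithful and $\xi$ is cyclic for the image of $A$. Lemma \ref{compress} gives a ucp map $\theta\colon I(C)\to B(H)$ that extends $\pi$, and $\theta(Y)=0$. Extend $\pi^{-1}$ to a ucp map $\theta'\colon B(H)\to I(C)$. By rigidity, $\theta'\circ\theta=\mathrm{id}$. Hence $Y=0$, that is, $\phi_1=\phi_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sap}]
(1) Suppose that $V$ can be averaged to zero elementwise. Then each line $\C v\subseteq V$ satisfies Theorem \ref{main}(i). We check that $V$ does too. If $N_\tau$ is injective, $\tau$ is the only candidate for the state in (a), so it works for all $v$ at once. Maximal ideals whose quotient has a tracial state are covered by (a).

In the remaining cases there is a single map $\phi$, and we use the separation argument of \cite{CRS}. The candidate states form a weak* compact convex set $K$. For $v_1,\ldots,v_n\in V$, the set $\{(\rho(\phi(v_i)))_{i=1}^n:\rho\in K\}$ is compact and convex in $\C^n$. Every complex linear functional vanishes at some point of it, so it contains $0$. By compactness, some $\rho\in K$ vanishes on $\phi(V)$.

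(2) One implication follows from (1). For the other, let $\phi_1\neq\phi_2$ be pseudo-expectations. Choose a selfadjoint $x\in B$ and a state $\rho$ on $I(A)$ with $\rho(\phi_1(x))=0$ and $\rho(\phi_2(x))=1$. By rigidity, Corollary \ref{rdp} applies to $A\subseteq I(A)$, so $\rho(\cdot)1$ is a limit of mixing operators. Hence, for a suitable $T\in\Mix(A)$, the elements $x_1=1-Tx$ and $x_2=Tx$ satisfy
\[
\|\phi_i(x_l)-\delta_{il}1\|<1/4\qquad(i,l=1,2).
\]

The algebra $A$ is not of type I. By Glimm's theorem it has the CAR algebra as a subquotient \cite[Section 6.7]{Ped}, so it contains a selfadjoint $h$ whose spectrum includes $[0,1]$. The rank one projections of $M_2(\C)$ form a sphere. Let $F=(F_{il})$ be a continuous map from $\mathbb R$ to this sphere that sends $[0,1]$ onto it. Let $V$ be the span of
\[
v_i=F_{i1}(h)x_1+F_{i2}(h)x_2\qquad(i=1,2).
\]
Since $F_{11}+F_{22}=1$ and $|F_{il}|\leq1$, the number $\gamma=\|\phi_1(v_1)+\phi_2(v_2)-1\|$ is less than $1$. Then $\|Tv_1\|+\|Tv_2\|\geq1-\gamma$ for all $T\in\Mix(A)$. So $V$ cannot be averaged to zero simultaneously.

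Now let $v=\alpha_1v_1+\alpha_2v_2$. Then $v=q_1x_1+q_2x_2$, where $q_l=\sum_i\alpha_iF_{il}(h)$. The row $(\alpha_1,\alpha_2)$ is annihilated by some rank one projection, so $q_1$ and $q_2$ vanish at a common point of the spectrum of $h$. Thus some state of $A$ vanishes at $c=q_1q_1^*+q_2q_2^*$. By Theorem \ref{main} for $A\subseteq A$, the element $c$ can be averaged to zero. Since
\[
(Tv)(Tv)^*\leq T(vv^*)\leq\|x_1^2+x_2^2\|\,Tc,
\]
so can $v$. Hence $V$ can be averaged to zero elementwise.

(3) Suppose that $A$ has the QTS property and that every $N_\tau$ is injective. Then (1) applies. Moreover, $\overline{[A,B]}$ satisfies Theorem \ref{main}(i), by Remark \ref{special} and the observation after Lemma \ref{transfer}. It remains to find a counterexample when either hypothesis fails.

\emph{Failure of the QTS property}. Then $A$ has a simple quotient $C$ without tracial states. The diagonal inclusion $C\subseteq C\oplus C$ has two distinct pseudo-expectations. By (2), some $V\subseteq C\oplus C$ can be averaged to zero by $\Mix(C)$ elementwise, but not simultaneously. By Theorem \ref{main}, the elementwise averaging can be done with products of exponentials, and these lift to unitaries of $A$. So $0\oplus V$ is a counterexample for the diagonal inclusion $A\subseteq A\oplus C\oplus C$.

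\emph{Failure of injectivity}. Suppose that $N_\tau$ is not injective. Cutting $\tau$ down by a central projection, we may assume that $N=N_\tau$ has no non-zero injective direct summand. Let $H$ be the GNS space, and take $W$ and $p$ from Lemma \ref{squarezero}. Let $S$ be the unit ball of $B(H)$, and embed $A$ diagonally in
\[
B=A\oplus\ell^\infty(S,B(H)).
\]
Put $x=(0,(y)_{y\in S})\in B$ and $V=\{[w,x]:w\in W\}$. Each $[w,x]$ can be averaged to zero, by the implication already proved, applied to $C^*(1,w)\subseteq B$.

Suppose that a net $(T_\lambda)$ averages $V$ to zero. Composing the trace vector state with the $T_\lambda$ and taking a cluster point, we get a state $\rho$ on $B(H)$ with $\rho|_N=\tau$ and $\rho([\pi_\tau(w),y])=0$ for all $w\in W$ and $y\in B(H)$. The set
\[
\{a\in N:\rho(ay)=\rho(ya)\text{ for all }y\in B(H)\}
\]
is a $*$-subalgebra of $N$. By the Cauchy--Schwarz inequality it is closed in the $2$-norm. So it is a von Neumann algebra, and it contains $pNp$.

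Thus the trace of $pNp$ extends to a hypertrace on $B(pH)$. The formula $\tau(P(y)a)=\rho(ya)$, $a\in pNp$, then defines a conditional expectation $P\colon B(pH)\to pNp$, as in \cite{Con}. Hence $pNp$ is injective, and so is $Nz$, where $z$ is the central support of $p$. This contradicts the choice of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
For $a\in A$, write $\partial a=a\otimes1-1\otimes a$, so that $(\partial a)x=[a,x]$ in every bimodule. Strong amenability means that some net $(R_\lambda)$ in $\Mix(A)$ satisfies $(\partial a)R_\lambda\to0$ for all $a\in A$.

(i) $\Rightarrow$ (ii). By \cite[Theorem 2]{Oz13}, there is a net of finite sums $\Psi_\lambda=\sum_k c_{\lambda,k}^*\otimes c_{\lambda,k}$ such that
\[
\Psi_\lambda^\sharp=\Psi_\lambda,\qquad\sum_k\|c_{\lambda,k}\|^2\leq1,\qquad\sum_k c_{\lambda,k}^*c_{\lambda,k}\to1,
\]
and $(\partial a)\Psi_\lambda\to0$ for all $a\in A$. Given $\epsilon>0$, for all large $\lambda$ Lemma \ref{key} provides $R\in\Mix(A)$ with $\|R-\Psi_\lambda R\|<\epsilon$. Then
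\[
\|(\partial a)R\|\leq\|(\partial a)\Psi_\lambda\|+2\epsilon\|a\|.
\]
The right side can be made arbitrarily small on any finite subset of $A$, which proves (ii).

(ii) $\Rightarrow$ (iii). Applying the flip gives $R_\lambda^\sharp\,\partial a\to0$. So $(R_\lambda^\sharp)$ averages $\overline{[A,X]}$ to zero, in every Banach bimodule $X$. As in Remark \ref{special}, every element that can be averaged to zero lies in $\overline{[A,X]}$.

(iii) $\Rightarrow$ (i). The QTS property follows from Theorem \ref{sap}(3). Suppose that $A$ is not nuclear. Then $A^{**}$ is not injective (see \cite{BO}). So there is a non-zero unital representation $\pi\colon A\to B(H)$ for which $N=\pi(A)''$ has no non-zero injective direct summand. Take $W$ and $p$ from Lemma \ref{squarezero}.

Regard $X=A\widehat\otimes A$ as a bimodule via $axb=(a\otimes b)x$, and let $V=\{\partial w:w\in W\}$. Each $C^*(1,w)$ is strongly amenable, by (i) $\Rightarrow$ (ii). So each $\partial w=[w,1\otimes1]$ can be averaged to zero. By (iii), some net in $\Mix(A)$ satisfies $T_\lambda\,\partial w\to0$, and hence $(\partial w)T_\lambda^\sharp\to0$, for all $w\in W$.

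Let $P$ be a point-weak* cluster point of the maps $T_\lambda^\sharp$ acting on $B(H)$. It is ucp and fixes $N'$ pointwise. Its range is selfadjoint and commutes with $\pi(W)$, so it commutes with $pNp$. Therefore $y\mapsto pP(y)p$ takes values in $N'p$, and it sends each $y\in N'$ to $yp$. Let $z$ be the central support of $p$. Composing with the canonical isomorphism $N'p\cong N'z$ gives a conditional expectation from $B(zH)$ onto $N'z$. So $N'z$ is injective, and hence so is $Nz$. This contradicts the choice of $\pi$.
\end{proof}

\begin{remark}
Two questions remain open here. Outside the cases in Theorem \ref{sap}, we do not describe the individual inclusions that have the simultaneous averaging property. Also, Theorem \ref{strong} does not settle whether the unitary group of a nuclear C*-algebra with the QTS property is amenable in the norm topology (see \cite{AST,Oz23}).
\end{remark}

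\end{document}
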